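\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fX}{\mathfrak X}
\newcommand{\sH}{\mathsf H}
\newcommand{\sN}{\mathsf N}
\newcommand{\sT}{\mathsf T}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Eff}{\Lambda_{\mathrm{eff}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dep}{dep}

\begin{document}
\title[Equivariant compactifications of $\PGL_2$]{Rational points of bounded height on equivariant compactifications of $\PGL_2$: big line bundles}
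\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Manin's conjecture, with the predicted constant, for every big and nef line bundle on every smooth projective one-sided equivariant compactification of $\PGL_2$ over a number field. For all big line bundles we obtain the order of magnitude, and also the asymptotic formula outside one explicit case, where we deduce it from the $abc$ conjecture.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a number field $F$, and let $\sH$ be the height attached to a big line bundle $L$ with a continuous adelic metric. When $X$ has many rational points, Batyrev and Manin \cite{BM} expect the number of those of height at most $B$, outside an exceptional set, to be asymptotic to a multiple of $B^{a(L)}(\log B)^{b(L)-1}$. Here $a(L)$ is the least $s$ such that $sL+K_X$ lies in the closed effective cone $\Eff(X)$, and $b(L)$ is the codimension of the smallest face containing $a(L)L+K_X$. The constant was predicted by Peyre \cite{Pe} for $L=-K_X$ and by Batyrev and Tschinkel \cite{BT2} in general. We call this formula Manin's conjecture for $L$.

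For compactifications of a group to which both translation actions extend, much is known through harmonic analysis \cite{BT1,CLT1,STT} and through mixing \cite{GMO}. The one-sided case is harder. The $ax+b$ group was studied in \cite{TT,Wa}. Takloo-Bighash and Tanimoto \cite{TBT} treated all big line bundles on one compactification of $\PGL_2$ over $\bQ$, the blow-up of $\bP^3$ along a line. Very recently Takloo-Bighash, Tanimoto and Tschinkel \cite{TBTT} obtained the anticanonical formula for one-sided compactifications of solvable and semisimple groups, and considered other big line bundles for unipotent groups. For split $\PGL_2$, apart from one example, their proof invokes a form of Vojta's inequality.

If $L$ is not proportional to $-K_X$, the height vectors of the points to be counted concentrate near a proper face of the dual of $\Eff(X)$, whereas \cite[Theorem 2]{TBTT} describes the interior of that cone. This paper deals with the faces. From now on $G=\PGL_2$, the smooth projective variety $X$ contains $G$ as a dense open subset, right translations extend to $X$, and
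$$\sN(B)=\#\{\gamma\in G(F):\sH(\gamma)\le B\}.$$
In qualitative form our result is the following.

\begin{theo}\label{main1}
The variety $X$ satisfies Manin's conjecture, with the constant of Peyre and Batyrev--Tschinkel, for every big and nef line bundle. For every big line bundle $L$ one has $\sN(B)\asymp B^{a(L)}(\log B)^{b(L)-1}$.
\end{theo}

This covers all ample line bundles. It also counts the points of bounded height in any $G(F)$-orbit with finite stabilizer in a projective space: resolve the orbit map and pull back $\cO(1)$.

To be more precise, we attach to each geometric boundary component a type $(d,t,\xi)$, where $0\le t\le d$ are coprime integers and $\xi\in\bP^1(\bar F)$ is omitted if $t=0$. For a nonzero row $\ell$ and column $e$, the function $(\ell ge)^2/\det g$ has order $2t-d$ along the component if $[\ell]=\xi$, and order $-d$ otherwise. Call the component \emph{deep} if $2t\ge d+2$, and put
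$$\sigma(X)=\sum_{\xi\in\bP^1(\bar F)}\max\{2-d/t:\ X\text{ has a deep component of type }(d,t,\xi)\},$$
an empty maximum being $0$. Each term is less than $1$.

\begin{theo}\label{main2}
Let $L$ be big. The Iitaka fibration of $a(L)L+K_X$ is birationally $G\to M\backslash G$ for a connected subgroup $M\ne1$. Let $c_\gamma>0$ be Peyre's constant \eqref{peyre} of the fibre through $\gamma$, for $a(L)L$. Then $c=\sum_{\gamma\in M(F)\backslash G(F)}c_\gamma$ is finite, and
$$\sN(B)\sim c\,B^{a(L)}\big(a(L)\log B\big)^{b(L)-1}$$
provided that at least one of the following holds:
\begin{enumerate}
\item[(a)] $L$ is nef;
\item[(b)] $a(L)L+K_X$ is not rigid, that is, $M\ne G$;
\item[(c)] $\sigma(X)\le2$;
\item[(d)] the $abc$ conjecture holds over $F$.
\end{enumerate}
\end{theo}

For example, blow up $\bP^3$ along any finite Galois-stable set of lines $\{\ell g=0\}$. The types are $(1,0)$ and $(1,1,\xi)$, so (c) gives the conjecture for every big line bundle. The case of one line over $\bQ$ is \cite[Theorem 1.1]{TBT}. We have not been able to remove hypothesis (d) when (a), (b) and (c) all fail; the obstacle is inequality \eqref{obstacle}. Unlike \cite{TBT}, we obtain no error term.

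We push height balls to the adelic quotient and show that they equidistribute, as in \cite{GMO}. The use of height boxes, transversal contacts and Hecke operators, and the reduction to a bound for the depth in the cusp, are shared with \cite{TBTT}, where the effective cone is also described. We bound the depth by a counting argument which needs no Diophantine input in cases (a) and (c). On some faces each prime contributes only boundedly many cosets of the maximal compact subgroup, and there is no Hecke averaging to exploit. There we remove a few primes in the manner of K\'atai \cite{Ka} and apply Gallagher's larger sieve \cite{Ga}. For two-dimensional fibres we adapt an idea of Hooley \cite{Ho}.

Background is collected in \S\ref{prelim}. The proof then has four steps: automorphic characters (\S\ref{one}), the Borel subgroup (\S\ref{two}), the cusp (\S\ref{three}) and the rest of the spectrum (\S\ref{four}). In \S\ref{final} we identify the constant and deduce the theorems.

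\section{Preliminaries}\label{prelim}

Absolute values satisfy the product formula, $q_v$ is the norm of a finite place, and $K_v=G(\cO_v)$. We write $K^S=\prod_{v\notin S}K_v$ and $[G]=G(F)\backslash G(\bA)$. A point $\eta\in\bP^1$ is the class of a row $\ell_\eta$, and $H(\eta)=\prod_v\|\ell_\eta\|_v$. The geometric boundary components are the $D_i$ and the $F$-irreducible ones are the $D_\alpha$. We let $F_\alpha$ be the field of definition of a chosen geometric component of $D_\alpha$.

\subsection{The boundary}
The following classification is due to Luna and Vust \cite{LV}.

\begin{lemm}\label{type}
Each $D_i$ has a type $(d_i,t_i,\xi_i)$ as in the introduction, and is determined by it. The invariant $3$-form has a pole of order $\kappa_i=1+d_i-t_i$ along $D_i$.
\end{lemm}
\begin{proof}
Scale the generic matrix $g$ so that the least order of an entry along $D_i$ is $0$. Then $d=\ord\det g>0$, since $D_i$ misses $G$. By right invariance $\ord(\ell ge)$ does not depend on $e\ne0$. The rows for which it is positive form a proper subspace, which we may assume to lie in the span of $(0,1)$. Write $g=\left(\begin{smallmatrix}1&x\\y&xy+z\end{smallmatrix}\right)$ and $t=\ord y$. Then $\ord x=0$, $\ord z=d$, and $\ord(y-c)=0$ for constants $c\ne0$. As $\ord(xy+z)=t$, we have $t\le d$.

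The valuation is invariant under $(x,y,z)\mapsto(sx+c,y,sz)$. So the polynomials of order at least $n$ form a space stable under $\partial/\partial x$ and graded by the degree in $(x,z)$. By induction on the degree in $x$, if it contains $\sum x^jz^kp_{jk}(y)$ then it contains each term. Hence the valuation is monomial with weights $(0,t,d)$, which must be coprime. Finally $dx\,dy\,dz/xyz$ has order $-1$, so the invariant form $dx\,dy\,dz/z^2$ has order $t-d-1$.
\end{proof}

Put $t_i(\eta)=t_i$ if $\eta=\xi_i$ and $t_i(\eta)=0$ otherwise, and set
$$f_\eta=(\ell_\eta ge_1)^2/\det g,\qquad R_\eta=\sum_i(d_i-2t_i(\eta))D_i .$$
There are finitely many distinct $R_\eta$, and $f_\eta$ is a section of $R_\eta$. The $D_i$ form a basis of $\Pic(X_{\bar F})_\bQ$, so we identify classes with boundary divisors. The sections of a boundary divisor $D$ form a $G$-submodule of $\bar F[G]$. A highest weight vector $f$ is a form of some degree $2n$ in the first column of $g$, divided by $(\det g)^n$. Thus, up to a scalar,
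\begin{equation}\label{hw}
f^2=f_{\eta_1}\cdots f_{\eta_{2n}},\qquad\text{and}\qquad D\ge\tfrac12(R_{\eta_1}+\dots+R_{\eta_{2n}}).
\end{equation}
Therefore $\Eff(X_{\bar F})$ is generated by the $D_i$ and the $R_\eta$, and $a(L)$ is a positive rational number.

\subsection{The Iitaka fibration}
We replace $L$ by the $\bQ$-line bundle $a(L)L$, and write $A=L+K_X$ and $b=b(L)$. Let $\mathcal F$ be the smallest face of $\Eff(X_{\bar F})$ containing $A$. Call $D_i$ \emph{active} if $D_i\notin\mathcal F$, let $\cA$ index the active $D_\alpha$, and put $\Xi=\{\eta:R_\eta\in\mathcal F\}$. The cone $\cC=\Eff(X)^\vee\cap A^\perp$ has dimension $b$. The coordinates $u_\alpha=\langle u,D_\alpha\rangle$ embed it in $\bR^\cA$. A point of its relative interior pairs positively with the active components and with the $R_\eta$ for $\eta\notin\Xi$, and trivially with the other generators.

\begin{lemm}\label{cases}
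One of the following holds, and defines an $F$-subgroup $M$.
\begin{enumerate}
\item $\Xi=\emptyset$, $b=|\cA|$ and $M=G$.
\item $\Xi=\{\eta\}$, $R_\eta$ involves an active component, $b=|\cA|-1$, and $M$ is the stabilizer of $\eta$.
\item $\Xi=\{\eta\}$, the only active type is $(2,1,\eta)$, $b=1$, and $M$ is the unipotent group fixing $\eta$.
\item $\Xi=\{\eta,\eta'\}$, the active types are $(1,1,\eta)$ and $(1,1,\eta')$, $b=1$, and $M$ is the torus fixing $\eta,\eta'$.
\end{enumerate}
For sufficiently divisible $n$, the ratios of sections of $nA$ generate $\bar F(M\backslash G)$. Active valuations are trivial on this field.
\end{lemm}
\begin{proof}
For $\eta\ne\eta'$ the coefficients $2(d_i-t_i(\eta)-t_i(\eta'))$ of $R_\eta+R_{\eta'}$ are nonnegative. If $\eta,\eta'\in\Xi$, the active ones vanish, which forces (4). If $\Xi=\{\eta\}$ and $d_i=2t_i(\eta)$ for all active $D_i$, we are in (3). The values of $b$ follow from the description of $\cC$.

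Apply \eqref{hw} to $D=nA$. All $\eta_j$ lie in $\Xi$, and equality holds at the active components. So $f$ is an eigenfunction for left translation by $M$, and in each case the active coefficients of $nA$ determine the character. Hence ratios of sections are $M$-invariant. Conversely $nA-R_\eta$ is effective for $\eta\in\Xi$ and suitable $n$, so the coordinate of $g\mapsto\eta g$ is such a ratio. In (3) so is $f_\eta$, whose poles are inactive. These functions generate $\bar F(M\backslash G)$.

The last assertion holds in (2) because $\ord(\ell_\eta ge)$ is independent of $e$. In the coordinates of Lemma \ref{type} the field is $\bar F(y^2/z,\,x+z/y)$ in (3) and $\bar F(x,z/y)$ in (4), and the generators have algebraically independent residues.
\end{proof}

On a smooth equivariant blow-up of $X$, every exceptional divisor occurs in the relative canonical divisor and is therefore inactive. So $a(L)$, $b$, $M$ and the active valuations do not change. By equivariant resolution we may assume that $X$ maps to $\bP^3$ and to an equivariant compactification of $M\backslash G$. Over $M\backslash G$ it is then $Y\times^MG$, where $Y$ is a smooth compactification of $M$. The boundary components of $Y$ are the traces of the horizontal $D_i$, and these include the active ones.

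Write $A=E+\sum_{\eta\in\Xi}r_\eta R_\eta$, where $E=\sum e_\alpha D_\alpha$ is effective and its support is the union of the inactive components. For $\eta\in\Xi$ the divisor $R_\eta$ is equivalent to a vertical divisor missing $Y$. So $K_Y+L|_Y\sim_\bQ E|_Y$. In cases (3) and (4) we have $Y=\bP^1$, the active components exhaust its boundary, and $L|_Y=-K_Y$.

Let $\sigma_L$ be defined like $\sigma(X)$ using only active components. It is at most the original $\sigma(X)$.

\begin{lemm}\label{nef}
If $L$ is nef and $M=G$, then $\sigma_L\le2$.
\end{lemm}
\begin{proof}
Let $D_0$ be the strict transform of $\{\det=0\}\subset\bP^3$, of type $(1,0)$. A very ample divisor has a section not vanishing along $D_0$, and by complete reducibility a highest weight one. By \eqref{hw} and a passage to the limit, $L\ge\sum r_\eta R_\eta$ for some $r_\eta\ge0$, with equality at $D_0$. So $r=\sum r_\eta\ge\kappa_0=2$. An active deep component of type $(d,t,\xi)$ has $t<d$ and gives
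$$rd-2tr_\xi\le1+d-t\le r(d-t).$$
Thus $r_\xi\ge r/2$, which holds for at most two points $\xi$.
\end{proof}

\subsection{Local heights and trees}
Until \S\ref{final} we are in case (1) or (2). In case (2) we may take $\eta=(0:1)$, so that $M=P=\{\left(\begin{smallmatrix}a&x\\0&1\end{smallmatrix}\right)\}$. The left invariant top form $\omega$ of $M$ has divisor $-\sum\kappa_\alpha D_\alpha|_Y$; for $P$ this is seen on the open subset $Y\times N^-$ of $X$, with $N^-$ the lower unipotent group. Let $dg=\prod dg_v$ be the left Tamagawa measure. Then $[G]$ has volume $2$. On $P$ we have $dg=|a|^{-1}d^\times a\,dx$, where $\bA/F$ and the norm one idele class group have volume $1$.

Fix local heights $\sH_{\alpha,v}$ for the $D_\alpha$. Since $L|_Y=\sum(\kappa_\alpha+e_\alpha)D_\alpha|_Y$, the given metric defines $\sH=\prod\sH_v$ on $M(\bA)$. The measure $\sH_v^{-1}dg_v$ is finite, as it extends to a continuous density on $Y(F_v)$. Let $S_0$ be a large finite set of places. Outside it all our data have good reduction, the distinct $\xi_i$ stay distinct, $M(\cO_v)$ has volume $1$, and $\sH_v=\prod\sH_{\alpha,v}^{\kappa_\alpha+e_\alpha}$.

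For $v\notin S_0$ the local heights are functions on $M(F_v)/M(\cO_v)=G(F_v)/K_v$, the vertex set of the tree with origin $o$ and boundary $\bP^1(F_v)$, and $dg_v$ is counting measure. A primitive integral matrix $g$ lies at distance $\ord_v\det g$ from $o$. The path to it shares $\ord_v(\ell_\eta g)$ edges with the ray to $\eta$, when $\ell_\eta$ is primitive.

A \emph{marked place} $w$ over $v$ is an index $\alpha(w)\in\cA$ with an $F$-embedding $F_{\alpha(w)}\to F_v$. It singles out a component $D_w$ of type $(d_w,t_w,\xi_w)$, and we put $q_w=q_v$. Let $C'_w$ be the set of vertices at distance $d_w$ whose path begins with $t_w$ edges of the ray to $\xi_w$. It has $q_v^{d_w-t_w}$ elements, or $q_v+1$ if $t_w=0$.

\begin{lemm}\label{contact}
There are disjoint subsets $C_w\subset C'_w$, omitting a proportion $O(q_v^{-1/2})$, on which $\sH_{\alpha(w),v}=q_v$ and the other $\sH_{\alpha,v}$ are $1$. For the measure $\sH_v^{-1}dg_v$, the set $C_w$ has mass $q_v^{-1}+O(q_v^{-3/2})$, and the complement of $W_v=\{o\}\cup\bigcup_wC_w$ has mass $O(q_v^{-1-\delta})$ for a fixed $\delta>0$.
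\end{lemm}
\begin{proof}
The functions $(\ell ge)^2/\det g$ generate $\cO(\sum d_iD_i)$, and those with $[\ell]=\xi_i$ generate $\cO(R_{\xi_i})$, outside a $G$-stable closed set $Z$ of codimension at least $2$. Enlarge $Z$ to contain the singular locus of the boundary. Let $C_w$ consist of the $\cO_v$-points of $X$ meeting $D_w$ transversally outside $Z$. Then $C_w\subset C'_w$. The measure $\prod\sH_{\alpha,v}^{-\kappa_\alpha}dg_v$ on $G(F_v)$ gives each residue disc of $X$ the mass $q_v^{-3}/(1-q_v^{-2})$. The Lang--Weil estimate gives the mass of $C_w$, and hence its cardinality by Lemma \ref{type}. Contacts that are not transversal or that lie on $Z$ have mass $O(q_v^{-2})$. Contacts with an inactive $D_\alpha$ contribute $O(q_v^{-1-e_\alpha})$.
\end{proof}

\subsection{Reduction theory and Hecke operators}
For $g\in G(\bA)$ and $\eta\in\bP^1(F)$ put
$$y_\eta(g)=\prod_v|\det g_v|_v\,\|\ell_\eta g_v\|_v^{-2},\qquad\dep(g)=\max_\eta y_\eta(g).$$
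By reduction theory there is a compact set $\Omega_0$ such that each $g$ lies in $G(F)\,\mathrm{diag}(\lambda,1)\,\Omega_0$ for a real $\lambda\ge1$, embedded diagonally at infinity, with $\lambda^n\ll\dep(g)$ and $n=[F:\bQ]$. We assume $\Omega_0\subset G(F_{S_0})K^{S_0}$. Uniformly in $g$ and $y>0$,
\begin{equation}\label{lattice}
\#\{\eta:y_\eta(g)\ge y\}\ll1+1/y .
\end{equation}
Indeed we may take $g=\mathrm{diag}(\lambda,1)$. Each such $\eta$ has integral coordinates $(c,d)$ with $\lambda|c|,|d|\ll Z=(\lambda^n/y)^{1/2n}$ in every embedding. There are $O(Z^{2n}/\lambda^n)$ such pairs with $c\ne0$.

For a function $f$ on $[G]$, let $f^\flat$ be its average over the fibres of $\det:[G]\to\bA^\times/F^\times\bA^{\times2}$. This is its projection to the span of the automorphic characters. Let $\sT_v$ be the average over the $q_v+1$ neighbours at $v$. On the orthogonal complement of the characters it has norm at most $2q_v^{-1/4}$, by the bound of Gelbart and Jacquet \cite{GJ}. Suppose that $f$ is smooth and invariant under a subgroup $K'\supset K_v$ of index $J$ in $\prod_{v'<\infty}K_{v'}$. Then, for a constant $C$ depending on $F$,
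\begin{equation}\label{hecke}
|\sT_v(f-f^\flat)(g)|\ll q_v^{-1/4}\,(J\dep(g))^C\,\|f\|,
\end{equation}
where $\|f\|$ is the largest supremum of a right derivative of order at most $C$. This is Sobolev's inequality on $gVK'$, for a fixed archimedean ball $V$: the operator $\sT_v$ commutes with derivatives, and $gVK'\to[G]$ has multiplicity $\ll\dep(g)^{O(1)}$.

\section{Step one: automorphic characters}\label{one}

On $\bR^\cA$, with standard basis $\mathbf e_\alpha$, put $\kappa(u)=\sum\kappa_\alpha u_\alpha$. If $M=G$, put $m_\alpha=d_\alpha$. If $M=P$, let $m_\alpha=d_\alpha-2t_\alpha(\eta)$ be the order of $a$ along $D_\alpha|_Y$, and put $m(u)=\sum m_\alpha u_\alpha$. In that case $\cC=\{u\ge0:m(u)=0\}$, because $R_\eta+R_{\eta'}\ge0$ for $\eta'\ne\eta$, and $\kappa,m$ are independent. We give $\Sigma=\cC\cap\{\kappa=1\}$ the measure $\frac12du/d\kappa$ if $M=G$, and $du/(d\kappa\,dm)$ if $M=P$.

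Define $h_v:M(F_v)\to\bR^\cA$ by correcting $(\log\sH_{\alpha,v})_{\alpha\in\cA}$ along one fixed vector (two if $M=P$), so that $\kappa(h_v)=\log\sH_v$ and, if $M=P$, $m(h_v)=-\log|a|_v$. The correction vanishes on $W_v$. Put $h=\sum h_v$. The difference $h_v(gk)-h_v(g)$ extends continuously to $Y(F_v)\times M(F_v)$, and vanishes for $k\in M(\cO_v)$, $v\notin S_0$. Hence
\begin{equation}\label{cont}
\sup_g|h(gk)-h(g)|\ \text{ is locally bounded in $k\in M(\bA)$ and tends to $0$ as $k\to1$.}
\end{equation}

Fix nonnegative $\psi\in C_c(\bR)$ and $\theta\in C_c(\bR_{>0}^\cA)$. If $M=G$, we require $\theta$ to be supported in the interior of $\cC$. For $T\to\infty$ put
$$\Psi_T(u)=T^{1-b}\,\theta(u/T)\,\psi(\kappa(u)-T),\qquad d\mu_T=\Psi_T(h(g))\,\sH(g)^{-1}dg .$$
If $M=P$, we include in $\Psi_T$ a factor $\psi_0(m(u))$, where $0\le\psi_0\in C_c(\bR)$ equals $e^s$ near $s=0$.

In this section $\chi$ is a Hecke character trivial on the diagonal $\bR_{>0}$, quadratic if $M=G$, viewed on $M(\bA)$ through $\det$. Put $\chi_\alpha=\chi^{m_\alpha}\circ N_{F_\alpha/F}$, and let $\fX$ be the group of $\chi$ with $\chi_\alpha=1$ for all $\alpha\in\cA$. It has finite exponent, so its subgroup $\fX_0$ of characters unramified outside $S_0$ is finite. By Lemma \ref{contact},
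$$\tau=\prod_{\alpha\in\cA}\operatorname{Res}_{s=1}\zeta_{F_\alpha}(s)\cdot\prod_v\Big(\prod_{\alpha\in\cA}\zeta_{F_\alpha,v}(1)^{-1}\Big)\sH_v^{-1}dg_v$$
is a finite nonzero measure on $\prod_vM(F_v)$, where $\zeta_{F_\alpha,v}=1$ at infinite places. A character in $\fX$ is trivial on $W_v$ at each $v\notin S_0$ where it is unramified, so it is defined $\tau$-almost everywhere. Its integral vanishes unless it lies in $\fX_0$, by right invariance. Thus
$$\Theta:=\sum_{\chi\in\fX}\tau(\chi)=|\fX_0|\;\tau\{g:\chi(g)=1\text{ for all }\chi\in\fX_0\}>0 .$$
The next lemma is a variant of the volume computations in \cite{CLT2} and \cite[\S3]{TBTT}.

\begin{lemm}\label{volume}
The image of $\sH^{-1}dg$ under $h$ has bounded mass on unit cubes. Let $S\supset S_0$ be finite, and let $f$ be a bounded measurable function of $g_S$, possibly multiplied by the indicator of $\prod_{v\notin S}W_v$. Then $\mu_T(f\chi)=\tau(f\chi)\int\Psi_T\,du+o(1)$ if $\chi\in\fX$, and $\mu_T(f\chi)=o(1)$ otherwise. The same holds for the measure $\mu_{T,s}$ defined by $\Psi_T(\cdot+s)$, if $s=o(T)$.
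\end{lemm}
\begin{proof}
Let $Z_\alpha=\sum_{\mathfrak a}\chi_\alpha(\mathfrak a)N\mathfrak a^{-1}\delta_{\log N\mathfrak a}$, summed over the ideals of $F_\alpha$, and let $Z=\bigotimes_\alpha Z_\alpha$. The image $\nu$ of $f\chi\sH^{-1}dg$ is a convolution of local measures, and so is $Z$. For large $v$ both local factors are, by Lemma \ref{contact},
$$\delta_0+\sum_{w\mid v}\chi_v(\varpi_v)^{m_{\alpha(w)}}q_v^{-1}\delta_{(\log q_v)\mathbf e_{\alpha(w)}}+O(q_v^{-1-\delta})$$
in total variation. Hence $\nu=Z*\varepsilon$, where $\varepsilon$ is a finite measure given by a norm convergent product. For $\chi\in\fX$, its total integral is $\tau(f\chi)/\prod\operatorname{Res}\zeta_{F_\alpha}$.

By the theorems of Weber and Hecke, $\sum_{N\mathfrak a\le x}\chi_\alpha(\mathfrak a)=\rho_\alpha x+o(x)$, where $\rho_\alpha=\operatorname{Res}\zeta_{F_\alpha}$ if $\chi_\alpha=1$ and $\rho_\alpha=0$ otherwise. So $Z$ has bounded variation on unit cubes, and its translates tend weakly to $\prod\rho_\alpha\,du$ as all coordinates tend to infinity. By dominated convergence the same holds for $\nu$, with the limit multiplied by the integral of $\varepsilon$. Finally, the functions $T^{b-1}\Psi_T(\cdot+s)$ are bounded, equicontinuous, and supported on $O(T^{b-1})$ unit cubes with all coordinates $\gg T$.
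\end{proof}

For $M=G$ fix $S\supset S_0$ and a compact set $\Omega\subset G(F_S)$ of positive measure, and put $W=\Omega\times\prod_{v\notin S}W_v$. By the lemma, the $\mu_T$-mass of the complement of $W$ is eventually as small as we wish if $S$ and $\Omega$ are large. For an adelic point $g\in W$, let $\fn=\fn(g)$ be the finite set of marked places outside $S$ with $g_v\in C_w$.

\begin{lemm}\label{tk}
Restrict $\mu_T$ to $W$.
\begin{enumerate}
\item Let $\cP_0,\dots,\cP_n$ be sets of marked places depending on $T$, with all members over distinct places. Suppose $\min q_w\to\infty$, $\max\log q_w=o(T)$ and $p_j=\sum_{w\in\cP_j}q_w^{-1}\to\infty$. Then $\prod_j|\fn\cap\cP_j|/p_j-1$ has $L^2(\mu_T)$-norm $o(1)$.
\item If $\int\psi\int_\Sigma\theta>0$ and $c>0$, the set where $q_w\le e^{cT}$ for all $w\in\fn$ has mass $\gg1$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) Take boundedly many of these $w$ and put $s=\sum(\log q_w)\mathbf e_{\alpha(w)}$. The set where they all lie in $\fn$ has mass $(1+o(1))\prod q_w^{-1}$ times the $\mu_{T,s}$-mass of the set where $g_v=o$ at these places. Dropping the conditions $g_v=o$ changes $\varepsilon$, and hence the latter mass, by $O(\sum q_w^{-1})$. The masses of $\mu_{T,s}$ and $\mu_T$ differ by $o(1)$. Now expand the first and second moments.

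(2) Truncate the products in the previous proof at $q_v\le e^{cT}$. This changes $\varepsilon$ by $o(1)$. Among ideals of norm at most $x$, the proportion with no prime factor of norm above $x^{1/u}$ tends to Dickman's $\rho(u)>0$, locally uniformly in $u$ \cite{Kr}; large primes of degree above one are negligible. So the effect is to multiply $\theta(u)$ by $\prod\rho(u_\alpha/c)$.
\end{proof}

Let $\beta\ge0$ be a smooth function on $M(\bA)$ of integral $1$, of the form $\beta_{S_0}\otimes\bigotimes_{v\notin S_0}1_{M(\cO_v)}$, with $\beta_{S_0}$ supported sufficiently near $1$. In particular $\fX_0$ is trivial on its support. For $M=P$ take $\beta=\beta_1(a)\beta_2(x)$. Put $\varphi(g)=\sum_{\gamma\in M(F)}\beta(\gamma g)$. Our aim is
\begin{equation}\label{goal}
\lim_{T\to\infty}\mu_T(\varphi)=\Theta\int_\bR\psi\int_\Sigma\theta .
\end{equation}
For $M=G$, the function $\varphi^\flat=\frac12\sum_\chi\chi\int\beta\chi\,dg$ is a finite sum, and $\int\Psi_T\to2\int\psi\int_\Sigma\theta$. So Lemma \ref{volume} gives \eqref{goal} with $\varphi^\flat$ in place of $\varphi$.

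\section{Step two: the Borel subgroup}\label{two}

\begin{prop}\label{borel}
Formula \eqref{goal} holds when $M=P$.
\end{prop}
\begin{proof}
Let $\mathrm e=\prod\mathrm e_v$ be the standard character of $\bA/F$. Poisson summation gives
$$\varphi(a,x)=\sum_{r\in F}\hat\beta_2(r)\varphi_r(a,x),\qquad\varphi_r(a,x)=\sum_{c\in F^\times}\beta_1(ca)\,\mathrm e(rcx).$$
The $\varphi_r$ are uniformly bounded and $\sum|\hat\beta_2(r)|<\infty$. Lemma \ref{volume} holds for every $\psi_0\in C_c(\bR)$. It shows that the image of $\mu_T$ in $\bA^\times/F^\times$ tends to
$$\int\psi\int_\Sigma\theta\cdot\sum_{\chi\in\fX_0}\tau(\chi)\bar\chi(a)\,\psi_0(-\log|a|)\,d^\times a .$$
So the term $r=0$ gives the right side of \eqref{goal}. Fix $r\ne0$; we show that $\mu_T(\varphi_r)\to0$.

Let $\mathcal V$ be a finite set of large places that split completely in every $F_\alpha$. For $v\in\mathcal V$ the vertex $(a,x)$ is the ball $x+a\cO_v$. Its neighbours are one larger ball and $q_v$ smaller ones. If $\beta_1(ca)\ne0$, then $rca_v$ is a unit. Below we choose a set of vertices $C_v$, of mass $\gg q_v^{-1}$, on which $\sH_v$ and $|a|_v$ are constant. Let $\lambda_v(c)$ be the absolute value of the mean of $\mathrm e_v(rcx)$ over $C_v$. Moving $g_v$ within $C_v$ affects the density of $\mu_T$ only through $\theta(h/T)$, which changes by $o(1)$. Integrating first over the $x_v$ gives
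\begin{equation}\label{hooley}
|\mu_T(\varphi_r)|\le\int\sum_c\beta_1(ca)\prod_{v\in\mathcal V,\ g_v\in C_v}\lambda_v(c)\,d\mu_T+o(1).
\end{equation}

Suppose some active component has $t<d$, and take $C_v=C_w$ for such a $w$. The set $C'_w$ is a disjoint union of families, each consisting of all but at most one of the neighbours of a vertex. The character sums to zero over the $q_v$ balls of radius $|a|_v$ inside a ball of radius $q_v|a|_v$. Hence $\lambda_v(c)\ll q_v^{-1/2}$.

Otherwise all active types are $(1,1,\xi)$. Since $\Xi=\{\eta\}$, the points $\xi$ include $\eta$ and at least two others, say $(1:-s)$ and $(1:-s')$. Let $C_v$ consist of the two corresponding vertices $s+\varpi_v\cO_v$ and $s'+\varpi_v\cO_v$. Then $\lambda_v(c)=\frac12|1+\mathrm e_v(rc(s-s'))|$, whose mean square over $c\in\varpi_v^{-1}\cO_v^\times$ is at most $\frac12$. The component at $\eta$ has $F_\alpha=F$ and $m_\alpha=-1$, so $\fX$ is trivial. By Lemma \ref{volume}, the limit distribution of the idele class of $a$, given $(g_v)_{v\in\mathcal V}$, is invariant under norm one ideles. So the units $ca_v$ become independent and uniformly distributed.

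In both cases Lemma \ref{volume} bounds the upper limit of \eqref{hooley} by $O\big(\prod_{v\in\mathcal V}(1-\delta'/q_v)\big)$, with $\delta'>0$ and the implied constant independent of $\mathcal V$. By Chebotarev's theorem this is arbitrarily small.
\end{proof}

\section{Step three: the cusp}\label{three}

In this section and the next, $M=G$ and $\mu_T$ is restricted to $W$. Put
$$T_0=T(\log T)^{-3/4},\qquad T_1=T(\log T)^{-1/2},\qquad T_2=T(\log T)^{-1/4}.$$
A \emph{truncation} of $g\in W$ is obtained by moving at most $|\cA|+1$ of the vertices $g_v$, with $v\notin S$ and $\log q_v\le T_2$, along their paths towards $o$.

We use the $abc$ conjecture only through the following consequence, due to Elkies \cite{El}. If $\Phi$ is a squarefree binary form over $F$ and $\epsilon>0$, then for $\eta\in\bP^1(F)$ with $\Phi(\eta)\ne0$,
\begin{equation}\label{abc}
\sum_{v<\infty}(\ord_v\Phi(\eta)-1)_+\log q_v\le(2+\epsilon)\log H(\eta)+O_{\Phi,\epsilon}(1).
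\end{equation}
Here orders are computed in $v$-primitive coordinates, and $x_+=\max(x,0)$.

Let $W'=W$ if $\sigma_L\le2$ or \eqref{abc} holds. Otherwise let $W'$ be the set in Lemma \ref{tk}(2), for the constant $c>0$ chosen in the following proof.

\begin{prop}\label{cusp}
For all $g\in W'$ outside a set of $\mu_T$-mass $o(1)$, every truncation $g'$ of $g$ satisfies $\dep(g')\le e^{T_0}$.
\end{prop}
\begin{proof}
Write $q(\fm)=\prod_{w\in\fm}q_w$. On the support of $\mu_T$ we have $\log q(\fn)\ll T$, and so $|\fn|\ll T/\log T$. Given $\eta\in\bP^1(F)$ and $w\in\fn$, let $j_w$ be the number of edges common to the path to $g_v$ and the ray to $\eta$. Put
$$k_w=\min(j_w,t_w),\qquad J=\prod_{w\in\fn}q_w^{j_w-k_w},\qquad\Delta=H(\eta)^{-2}\prod_{w\in\fn}q_w^{j_w}.$$
Then $\eta\equiv\xi_w\bmod\varpi_v^{k_w}$, and
\begin{equation}\label{y}
y_\eta(g)\asymp H(\eta)^{-2}\prod_{w\in\fn}q_w^{2j_w-d_w},\qquad y_\eta(g')\ll\Delta\quad\text{for every truncation }g'.
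\end{equation}
Call $\fm\subset\fn$ admissible if $k_w\ge1$ on $\fm$, and if $\fm$ is empty when $\eta$ is one of the $\xi_i$. Put $q'(\fm)=\prod_{w\in\fm}q_w^{k_w-1}$ and $Z=e^{T_0/2}$.

\emph{A counting estimate.} We claim that for $g$ outside a set of mass $o(1)$, no $\eta$ and admissible $\fm$ satisfy
\begin{equation}\label{rare}
Jq(\fm)\ge Z\qquad\text{and}\qquad\Delta\ge Zq'(\fm).
\end{equation}
With $Q=\prod_{w\in\fn\setminus\fm}q_w^{k_w}$, these conditions say that $Jq(\fm)\ge Z\max(1,H(\eta)^2/Q)$. They imply $\log H(\eta)\ll T$. Let $\mathcal L$ denote any factor $e^{O(T/\log T)}$.

Fix $\fn'=\fn\setminus\fm$. There are $\mathcal L$ choices for the $j_w$ on $\fn'$ and for a dyadic range $H(\eta)^2\asymp V$. The congruences at $\fn'$ leave $O(1+V/Q)$ choices for $\eta$, by \eqref{lattice} applied to the vertices at distance $k_w$ towards $\xi_w$. If $\fm$ is nonempty, its members divide the nonzero value at $\eta$ of the form vanishing at the $\xi_i$. So there are $\mathcal L$ choices for $\fm$ and its $j_w$. By Lemma \ref{contact}, the $g$ compatible with all these choices have mass at most
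$$\frac{\mathcal L}{q(\fn')q(\fm)J}\le\frac{\mathcal L\min(1,Q/V)}{q(\fn')Z}.$$
As $\sum_{\fn'}q(\fn')^{-1}\ll T^{O(1)}$, the total is at most $\mathcal L/Z=o(1)$. This proves the claim.

Let $g$ be outside that set, and suppose $y_\eta(g')>e^{T_0}$ for a truncation $g'$. Then $\Delta\gg Z^2$ and $\log y_\eta(g)\ge-O(T_2)$. Taking $\fm=\emptyset$ in \eqref{rare} shows $J<Z$.

If $\eta$ is one of the $\xi_i$, then $k_w=t_w(\eta)$, and \eqref{y} gives $\log y_\eta(g)=-\langle h(g),R_\eta\rangle+O(T_0)$. This is impossible, since $\langle h(g),R_\eta\rangle\gg T$ by the choice of $\theta$. So $\eta$ is none of the $\xi_i$. If all active types are $(1,1,\xi)$, take $\fm=\{w:k_w=1\}$. Then $q'(\fm)=1$ and $q(\fm)\gg\Delta$, so \eqref{rare} holds, a contradiction.

We may now assume that some active $D_\alpha$ has $t<d$. By \eqref{y},
\begin{equation}\label{Delta}
\log\Delta\ge\sum_{w\in\fn}(d_w-k_w)\log q_w-O(T_2)\ge h_\alpha(g)-O(T_2)\ge c_1T,
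\end{equation}
where $c_1>0$ depends on $\theta$. Put $c=c_1/(2\max d_i)$, and call $w$ small if $q_w\le e^{cT}$.

\emph{Small places.} The product of the $q_w$ over small $w$ with $k_w\ge1$ is less than $Z$. Otherwise some set $\fm$ of them has $Z\le q(\fm)\le Ze^{cT}$. Then $q'(\fm)\le e^{c_1T/2+o(T)}$, and \eqref{rare} holds.

Let $s(g)$ be the sum of $\log q_w$ over all small $w\in\fn$. Let $T_3=o(T)$ be any function with $T_3/T_2\to\infty$. By Lemma \ref{tk}(1) for the range $T_3\le\log q_w\le\sqrt{TT_3}$, we may discard a set of mass $o(1)$ and assume $s(g)\ge T_3$.

\emph{Components that are not deep.} Let $\fm$ consist of the $w$ with $k_w\ge1$ and $D_w$ not deep. For these, $k_w-1\le d_w-k_w$. The small $w$ with $k_w=0$ lie outside $\fm$, so \eqref{Delta} gives $\log(\Delta/q'(\fm))\ge s(g)-O(T_2)\ge\log Z$. Hence $q(\fm)<Z$.

\emph{Conclusion.} Insert these bounds in \eqref{y}. Each small $w$ with $k_w=0$ has $2k_w-d_w\le-1$, so for large $T$
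\begin{equation}\label{obstacle}
\sum_{w\in\fn,\ D_w\text{ deep},\ q_w>e^{cT}}(2k_w-d_w)_+\log q_w\ \ge\ 2\log H(\eta)+\tfrac12T_3 .
\end{equation}
If all $w\in\fn$ are small, the left side is zero, which is absurd.

Next, $(2k_w-d_w)_+\le(2-d_w/t_w)k_w$. The sum of $k_w\log q_w$ over those $w$ for which $\xi_w$ is a root of a given irreducible form of degree $n$ is at most $n\log H(\eta)+O(1)$. So the left side of \eqref{obstacle} is at most $\sigma_L\log H(\eta)+O(1)$, a contradiction if $\sigma_L\le2$.

Finally $2k_w-d_w\le k_w-1$ for deep components. Since $\log H(\eta)\ll T$, inequality \eqref{abc} bounds the left side by $2\log H(\eta)+o(T)$. This is a contradiction if $T_3/T$ tends to $0$ slowly enough.
\end{proof}

\section{Step four: the rest of the spectrum}\label{four}

\begin{prop}\label{rest}
Let $\varphi$ be a real, smooth, compactly supported, $K^{S_0}$-invariant function on $[G]$, and put $\varphi_0=\varphi-\varphi^\flat$. Then $\int_{W'}\varphi_0\,d\mu_T\to0$.
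\end{prop}

Over each place that splits completely in all the $F_\alpha$, fix one marked place for each $\alpha\in\cA$. Only these are used below.

\subsection{Some active component has $t<d$}
Let $\cP$ be the set of marked places of this component with $T_1\le\log q_w\le T_2$. By Lemma \ref{tk}(1), $\fn$ meets $\cP$ outside a set of mass $o(1)$. Order $\cP$, and let $w$ be the first element of $\fn\cap\cP$. Given $w$ and the other coordinates, $g_v$ is uniformly distributed on $C_w$, and membership in $W'$ does not depend on it.

Let $g'$ be obtained by moving $g_v$ one step towards $o$. As $t<d$, the last edge of a path to $C'_w$ is unconstrained. So the means of $\varphi_0(g)$ and $\sT_v\varphi_0(g')$ over $C_w$ differ by $O(q_v^{-1/2})$. By Proposition \ref{cusp} and \eqref{hecke}, outside a set of mass $o(1)$ we have $\sT_v\varphi_0(g')\ll e^{CT_0-T_1/4}=o(1)$. This proves the proposition in this case.

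\subsection{All active types are $(1,1,\xi)$}
Here $W'=W$, and $C_w$ is the single neighbour of $o$ in the direction $\xi_w$. There are at least three active points $\xi_i$, because $\langle u,R_{\xi_i}\rangle>0$ for each of them when $u$ is interior to $\cC$. Fix $\epsilon>0$.

\emph{Removing primes.} Let $\cP_0$ consist of the marked places of one $D_\alpha$ with $3\log T\le\log q_w\le T^{1/8}$. For each $\alpha\in\cA$, let $\cP_\alpha$ consist of the marked places of $D_\alpha$ with $\log q_w$ in a subinterval of $[T_1,T_2]$. Choose these intervals disjoint, with the ratio of the endpoints of each tending to infinity.

Cut $\cP_0$ into blocks of $k=\lfloor T^{3/4}\rfloor$ places, consecutive by norm. Cut each $\cP_\alpha$ into blocks $R\le q_w<R(1+1/\log T)$. Discard incomplete blocks. By the prime ideal theorem with its classical error term, $\log q_w$ varies by $o(1)$ on every block, and a block of the second kind has $\asymp R/(\log R\log T)$ elements.

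Multiply $\mu_T$ by the product in Lemma \ref{tk}(1) and expand it. The proof of that lemma shows that, on $G(\bA)/K^S$ and up to $o(1)$ in total variation, $\mu_T$ arises as follows.
\begin{itemize}
\item Choose blocks $\cB_0\subset\cP_0$ and $\cB_\alpha\subset\cP_\alpha$ with probabilities proportional to $\sum q_w^{-1}$.
\item Choose $w_0\in\cB_0$ and $w_\alpha\in\cB_\alpha$ uniformly and independently.
\item Independently choose $g\in W$ according to $\mu_{T,s}$, where $s=o(T)$ depends only on the blocks.
\item Replace the components of $g$ at the chosen places by the vertices $C_w$.
\end{itemize}
Outside a set of mass $o(1)$, the replaced components were equal to $o$. By Proposition \ref{cusp} we may also assume that $g$, and each point obtained by making only some of the replacements, has depth at most $e^{T_0}$. We now fix the blocks; all estimates are uniform in them.

By reduction theory write $\gamma g\in xK^S$, with $\gamma\in G(F)$ and $x\in G(F_S)$ in a compact set translated by $\mathrm{diag}(\lambda,1)$, where $\log\lambda\ll T_0$. The logarithmic height of $\gamma$ is $O(T)$, since $\log q(\fn)\ll T$. Let $z_w$ be the neighbour of $o$ labelled by $\xi_w\gamma^{-1}\bmod\varpi_v$, represented in $G(F_v)$. If $g_v=o$, then $\gamma\in K_v$ and $\gamma C_w=z_w$. So the quantity to be averaged is
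\begin{equation}\label{avg}
\varphi_0\Big(x\,z_{w_0}\prod_{\alpha\in\cA}z_{w_\alpha}\Big).
\end{equation}
At the cost of an error $\epsilon$ we may take $x$ from a fixed set of $O_\epsilon(T)$ points.

\emph{A fourth moment.} Fix $\alpha$. A \emph{datum} consists of such an $x$, arbitrary neighbours $z_w$ for all $w\in\cB_0$, and places $w_{\alpha'}\in\cB_{\alpha'}$ with arbitrary neighbours $z_{w_{\alpha'}}$ for $\alpha'\ne\alpha$, such that $x'=x\prod_{\alpha'\ne\alpha}z_{w_{\alpha'}}$ has depth $O(e^{T_0})$. There are $e^{o(T)}$ data. Given one, define on $[G]$
$$f(g)=\frac1k\sum_{w\in\cB_0}\varphi_0(gz_w).$$
Haar measure is $K^S$-invariant, so $\int f^4$ is unchanged if the $z_w$ are replaced by independent uniform neighbours. For fixed $g$ the summands are then bounded independent variables with means $\sT_v\varphi_0(g)$. Hence
$$\int_{[G]}f^4\ll k^{-2}+\max_{w\in\cB_0}\|\sT_v\varphi_0\|_2^2\ll T^{-3/2}.$$
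At the places of $\cB_0$ the function $f$ is invariant under Iwahori subgroups, of total index $\prod(q_w+1)\le e^{T_0}$. Their determinants contain all units, so $(f^4)^\flat$ factors through a fixed finite group and is $O(T^{-3/2})$. The derivatives of $f^4$ are bounded independently of $T$. So \eqref{hecke} gives $\sT_v(f^4)(x')\ll T^{-3/2}$ at each place of $\cB_\alpha$. Thus for $w\in\cB_\alpha$ the set $\mathcal E_w$ of neighbours $z$ with $|f(x'z)|>\epsilon$ has $O_\epsilon(RT^{-3/2})$ elements, where $q_w\asymp R$.

\emph{The larger sieve.} Consider $n$ distinct points of $\bP^1(F_\alpha)$ of logarithmic height $O(T)$, each reducing into $\mathcal E_w$ for at least $\epsilon|\cB_\alpha|$ places $w\in\cB_\alpha$. Count the triples formed by a place $w\in\cB_\alpha$ and two of the points congruent modulo $w$. Two distinct points are congruent at $O(T/\log R)$ such places. So Cauchy's inequality gives
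$$n^2|\cB_\alpha|\,T^{3/2}/R\ll_\epsilon n|\cB_\alpha|+n^2T/\log R .$$
Since $|\cB_\alpha|\gg R/(\log R\log T)$, the last term is negligible, and $n\ll_\epsilon R=e^{o(T)}$. Let $\mathcal Z_\alpha$ be the set of all such points, for all data. It has $e^{o(T)}$ elements.

Suppose $\xi_\alpha\gamma^{-1}\notin\mathcal Z_\alpha$ for some $\alpha$. For each choice of the other $w_{\alpha'}$ satisfying the depth bound, the mean of \eqref{avg} over $w_0$ and $w_\alpha$ is the mean of $f(x'z_{w_\alpha})$ over $w_\alpha$, and this is $O(\epsilon)$.

There remain the $g$ with $\xi_\alpha\gamma^{-1}\in\mathcal Z_\alpha$ for every $\alpha$. These points and their conjugates give the images under $\gamma^{-1}$ of three distinct points of $\bP^1$, so they determine $\gamma$. Thus there are $e^{o(T)}$ possibilities for $\gamma$. Each determines the vertices $g_v=\gamma^{-1}o$ for $v\notin S$, and so accounts for mass at most $e^{-T+o(T)}$. Hence $\limsup|\mu_T(\varphi_0)|\ll\epsilon$, which completes the proof of Proposition \ref{rest}. \qed

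\medskip
Letting $W$ grow, we obtain \eqref{goal} for $M=G$ whenever $\sigma_L\le2$ or \eqref{abc} holds.

\section{Manin's conjecture with Peyre's constant}\label{final}

\subsection{The constant}
Let $U=Y\setminus\operatorname{Supp}E$. The metric on $L$ induces one on $K_U$, and hence a Tamagawa measure $\tau_U$, with convergence factors from $\Pic(U_{\bar F})_\bQ$. Normalize Lebesgue measure on $\Pic(U)_\bR^\vee$ so that the dual lattice has covolume $1/|\Pic(U)_{\rm tors}|$. Let $\alpha(U)$ be the induced volume of the slice $\langle u,L\rangle=1$ of the dual effective cone. The constant of \cite{Pe,BT2}, with the Brauer factor written as a sum as in \cite[\S8]{CLTT}, is
\begin{equation}\label{peyre}
c_1=\alpha(U)\sum_{\mathfrak b\in\Br_1(U)/\Br(F)}\int_{U(\bA)}e^{2\pi i\langle\mathfrak b,x\rangle}\,d\tau_U(x),
\end{equation}
and $c_\gamma$ is defined in the same way on $Y\gamma$. When $\Pic(U_{\bar F})$ is torsion free, the sum is $|H^1(F,\Pic U_{\bar F})|$ times the volume of the algebraic Brauer--Manin set, as usual.

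\begin{lemm}\label{const}
If $M=G$ or $M=P$, then \eqref{peyre} equals $\Theta\operatorname{vol}(\Sigma)$.
\end{lemm}
\begin{proof}
For $G$ the group $\bZ^\cA$ has index $2$ in $\Pic U$, and for $P$ we have $\Pic U=\bZ^\cA/\bZ(m_\alpha)$. In both cases $\alpha(U)=\operatorname{vol}(\Sigma)$. The $L$-function of $\Pic(U_{\bar F})_\bQ$ is $\prod_\cA\zeta_{F_\alpha}$ for $G$. For $P$ it is $\zeta_F^{-1}\prod_\cA\zeta_{F_\alpha}$, and the factor $\zeta_F^{-1}$ is already contained in $dg$. So $\tau_U=\tau$.

By the Hochschild--Serre sequence, $\Br_1(M)/\Br(F)$ consists of the cyclic algebras $(\chi,\det)$, with $\chi$ quadratic for $G$ and of finite order for $P$. The residue along $D_\alpha$ is the restriction of $\chi^{m_\alpha}$ to $F_\alpha$. By purity and class field theory $\Br_1(U)/\Br(F)=\fX$, and the pairing is evaluation of the character.
\end{proof}

\subsection{An upper bound}
Let $\mathbf h(\gamma)\in\Pic(X)_\bR^\vee$ be the vector of logarithmic heights of $\gamma\in G(F)$ for all the $D_\alpha$. The translates $\gamma V$ of a small compact neighbourhood of $1$ in $G(\bA)$ are disjoint. Applying \eqref{cont} and the first assertion of Lemma \ref{volume} to $-K_X$ gives
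\begin{equation}\label{box}
\#\{\gamma:|\mathbf h(\gamma)-u|\le1\}\ll e^{\langle u,-K_X\rangle}=e^{\langle u,L\rangle-\langle u,A\rangle}.
\end{equation}

\begin{lemm}\label{upper}
We have $\sN(B)\ll B(\log B)^{b-1}$. For $R\ge0$, the points with $\langle\mathbf h(\gamma),A\rangle>R$ contribute $O(e^{-R/2}B(\log B)^{b-1})$. The other points lie in finitely many cosets $M(F)\gamma$, and have $\mathbf h(\gamma)$ within $O(1+R)$ of $\cC$.
\end{lemm}
\begin{proof}
The base locus of a nonempty complete linear system is $G$-stable, so it misses $G$. Hence $\mathbf h(\gamma)$ stays at bounded distance from the polyhedral cone $\Eff(X)^\vee$. If $\langle\mathbf h,L\rangle=j+O(1)$ and $\langle\mathbf h,A\rangle=r+O(1)$, then $j$ and $r$ are bounded below, and $\mathbf h$ is within $O(1+|r|)$ of $\cC$. Such vectors lie in $\ll(1+|r|)^{O(1)}(1+|j|)^{b-1}$ unit balls, each accounting for $O(e^{j-r})$ points. Sum over $j$ and $r$. The finiteness follows from Northcott's theorem for the map given by $|nA|$, whose fibres in $G$ are the cosets of $M$ by Lemma \ref{cases} and equivariance.
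\end{proof}

\subsection{The proof of Theorem \ref{main2}}
We first show that the number of points of height at most $B$ in each coset $M(F)\gamma$ is asymptotic to $c_\gamma B(\log B)^{b-1}$. Translating the metric, we may take $\gamma=1$. In cases (3) and (4) of Lemma \ref{cases} this is Manin's conjecture for $\bP^1$ with an arbitrary adelic metric \cite{Pe}.

In cases (1) and (2) we have \eqref{goal}, by Proposition \ref{borel}, \S\ref{four} and Lemma \ref{nef}. Unfolding gives
\begin{equation}\label{unfold}
\mu_T(\varphi)=\sum_{\gamma\in M(F)}\int\Psi_T(h(\gamma g))\,\sH(\gamma g)^{-1}\beta(g)\,dg .
\end{equation}
Shrink the support of $\beta$. By \eqref{cont} and Lemma \ref{upper},
$$T^{1-b}\sum_{\gamma\in M(F)}\theta(h(\gamma)/T)\,\psi(\log\sH(\gamma)-T)\,\sH(\gamma)^{-1}\longrightarrow\Theta\int\psi\int_\Sigma\theta .$$
Put $T=\log B$. Let $\psi$ approximate $e^s1_{[-R,0]}(s)$ from above and below, and let $\theta\le1$ equal $1$ near a large compact part of the relative interior of $\Sigma$. By Lemma \ref{upper}, the points with $\sH<e^{-R}B$ or $\langle\mathbf h,A\rangle>R$ contribute $O(e^{-R/2}BT^{b-1})$. The others satisfy $h=\mathbf h+O_R(1)$. By \eqref{box}, those among them with $h/T$ within $\epsilon$ of the relative boundary of $\Sigma$ number $O_R(\epsilon BT^{b-1})$ for large $T$. Letting $T\to\infty$, then $\epsilon\to0$, then $R\to\infty$, we find the count $(\Theta\operatorname{vol}(\Sigma)+o(1))BT^{b-1}$. Lemma \ref{const} identifies the constant.

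If $M=G$ we are done. Otherwise Lemma \ref{upper} shows that the cosets outside a finite set depending on $R$ contribute $O(e^{-R/2}B(\log B)^{b-1})$ in total. So $\sum c_\gamma$ converges and the asymptotic formulas may be added. Undoing the normalization of $L$ replaces $B$ by $B^{a(L)}$. \qed

\subsection{The proof of Theorem \ref{main1}}
The first assertion is Theorem \ref{main2}(a), and the upper bound is Lemma \ref{upper}. The lower bound remains to be proved only for $M=G$. Choose $\theta,\psi$ with $\int\psi\int_\Sigma\theta>0$. Take $\beta\ge0$ smooth and $K^{S_0}$-invariant, now with compact support and values so large that $\varphi^\flat\ge1$. By Proposition \ref{rest} and Lemma \ref{tk}(2),
$$\mu_T(\varphi)\ge\int_{W'}\varphi\,d\mu_T\ge\mu_T(W')-o(1)\gg1 .$$
By \eqref{unfold} and \eqref{cont}, $\mu_T(\varphi)\ll T^{1-b}e^{-T}\sN(Ce^T)$ for a constant $C$. Hence $\sN(B)\gg B(\log B)^{b-1}$. \qed

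\end{document}
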